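\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\frb}{\mathfrak b}
\newcommand{\bdd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Weak reductions and the Goeritz group of $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2020 Scharlemann proved that, in every genus, the Goeritz group of $S^3$ is generated by eyeglass twists and the conjugates of Powell's generators. We give a short proof. A single induction shows that each weak reduction of the Heegaard surface determines a genus one summand, uniquely up to these moves.
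\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S^3=A\cup_T B$ be a Heegaard splitting of genus $g$. The orientation preserving diffeomorphisms of $S^3$ that carry each of $A$ and $B$ to itself, taken up to isotopy through such maps, form the {\em Goeritz group} $G(S^3,T)$; see \cite{JM}.

Goeritz \cite{Go} found generators for this group when $g=2$. Powell \cite{Po} gave a finite list for every $g$, but his proof that it generates has a gap, and the statement became the Powell Conjecture. Freedman and Scharlemann \cite{FS1} settled genus $3$. Scharlemann \cite{Sc2} then enlarged the list, admitting all eyeglass twists and all conjugates of Powell's elements, and proved that in every genus the resulting subgroup $\calE$ is the whole of $G(S^3,T)$. Our purpose is to give a short proof of that theorem (Corollary \ref{cor:main}).

A recent preprint of Iguchi \cite{Ig} presents a proof of the Powell Conjecture itself. It turns an essential sphere in the curve complex into a $(2g-1)$-parameter family of Heegaard surfaces, and follows this family through an isotopy. That conclusion is stronger than ours, since we do not obtain a finite generating set. The argument below is independent of it and uses no family with more than two parameters.

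\bigskip

Here is the plan. Call a genus one summand of $T$ a {\em bubble}, and its $\calE$-orbit a {\em label}. By induction on $g$, it is enough to find a label fixed by the whole Goeritz group. One can pass between any two weak reductions of $T$ by adding and deleting disks (Proposition \ref{prop:connected}). So it is enough to attach a label to every weak reduction, in a natural way that is unaffected by adding a disk (Theorem \ref{thm:label}).

Let $F$ be the surface that a weak reduction produces. If $F$ consists of spheres, one of them gives a reducing sphere for $T$, and this supplies the label. Otherwise $F$ compresses further, and we take the label of the simpler weak reduction that results. The choice of compression does not matter. Two compressions on the same side of $F$ are compared by the uniqueness form of Haken's theorem (Lemma \ref{lemma:same}). If there are compressions on both sides then, unless $F$ has genus one, there are two that can be made simultaneously (Lemma \ref{lemma:opposite}).

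Much of this plan has earlier sources. Carrying a standard picture of $T$ along a sequence of weak reductions is the program of \cite{FS1} and \cite{Sc2}. The comparison of disjoint reducing spheres and the induction on genus are as in \cite[Section 3]{Sc2}. Compressing $F$ further by means of Haken's theorem goes back to Casson and Gordon \cite{CG}. Section \ref{sect:level} combines the level curve arguments of \cite{Ri} and \cite{FS1} with Bachman's way of turning a cycle of disks into a family of surfaces \cite{Ba}, which is also used in \cite{Ig}. The main induction has the form of Newman's diamond lemma \cite{Ne}.

We depart from \cite{Sc2} in two ways. There a sequence of compressions is selected by a guiding sphere, and the effect of moving the sphere is then analyzed; here all compressions are allowed, and they are compared one step at a time. There one keeps track of Heegaard splittings of the components of $S^3-F$; here the uniqueness theorem is applied to a manifold whose Heegaard surface is $T$ itself. Together these changes remove the need for the machinery of \cite[Sections 4--17]{Sc2}.

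No result of \cite{Sc2} or \cite{FS1} is assumed. Besides standard facts we quote Waldhausen's theorem \cite{Wa} and the existence and uniqueness forms of Haken's theorem \cite{Sc1}, \cite{FS2}, which are stated in Section \ref{sect:haken}. The last two concern disks in arbitrary $3$-manifolds, and all three are also inputs to \cite{Sc2}.

\medskip

{\bf Conventions:} Manifolds are smooth and orientable, with corners rounded as needed. Closed surfaces may be disconnected. A disk in a $3$-manifold with boundary is properly embedded, and $\eta(\cdot)$ denotes a thin regular neighborhood. We use freely that a disk in a handlebody is determined up to isotopy by its boundary, that disks in a handlebody with disjoint boundaries can be isotoped apart, and that an element of $G(S^3,T)$ is determined by its restriction to $T$.

\section{Bubbles, eyeglasses and labels}

A {\em bubble} $\frb$ is a regular neighborhood of $a\cup b$, where $a\subset A$ and $b\subset B$ are disks whose boundaries cross exactly once. It is a ball that meets $T$ in a punctured torus. Replacing this torus by a disk gives a Heegaard surface $T/\frb$ of genus $g-1$, and we may picture $\frb$ as a small ball around a point of $T/\frb$. Waldhausen's theorem \cite{Wa} says that every splitting of $S^3$ of positive genus has a bubble.

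We consider four kinds of elements of $G(S^3,T)$.

\begin{enumerate}
\item A {\em bubble move} carries $\frb$ around a loop in $T/\frb$.
\item A {\em flip} gives $\frb$ a half turn, reversing both $\bdd a$ and $\bdd b$. Its square acts on $T$ as the Dehn twist about $T\cap\bdd\frb$.
\item A {\em bubble exchange} swaps two disjoint bubbles by a half twist along an arc in $T$ that joins them.
\item An {\em eyeglass} consists of disjoint disks $a\subset A$ and $b\subset B$ and an arc $v\subset T$ that joins their boundaries and otherwise misses them. The {\em eyeglass twist} drags a foot of the $1$-handle dual to $a$ along $v$, once around $\bdd b$, and back. On $T$ it is a Dehn twist about the band sum of $\bdd a$ and $\bdd b$ along $v$, composed with opposite twists about $\bdd a$ and $\bdd b$.
\end{enumerate}

\begin{defin}
The {\em eyeglass group} $\calE\subset G(S^3,T)$ is the subgroup generated by all moves of these four kinds.
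\end{defin}

{\bf Remarks:} In \cite{Sc2} summands of higher genus may also be moved, so the group defined there contains ours, and it suffices to prove the theorem for ours. Moves of the first three kinds are conjugate to products of Powell's generators \cite{FS1}; this accounts for the wording in the introduction.

\medskip

Each kind of move is preserved by conjugation, so $\calE$ is normal. From now until Section \ref{sect:end} we assume $g\geq 2$.

\begin{defin}
A {\em label} is an $\calE$-orbit of isotopy classes of bubbles.
\end{defin}

By normality $G(S^3,T)$ acts on the set of labels, and $\calE$ acts trivially. A {\em reducing curve} is an essential circle in $T$ that bounds a disk in $A$ and a disk in $B$.

\begin{lemma}\label{lemma:curve}
All bubbles disjoint from a reducing curve $c$ have the same label $\lambda(c)$. If $c$ and $c'$ are disjoint reducing curves, then $\lambda(c)=\lambda(c')$.
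\end{lemma}

\begin{proof}
The two disks bounded by $c$ form a sphere, which expresses $T$ as the sum of two splittings of $S^3$ of positive genus. So there is a bubble on each side of $c$. Any two bubbles on opposite sides can be isotoped apart and then exchanged, so they have the same label. This proves the first statement. For the second, a bubble on the side of $c$ away from $c'$ misses both curves.
\end{proof}

Clearly $\lambda(\tau c)=\tau\lambda(c)$ for every $\tau\in G(S^3,T)$.

\section{Weak pairs and their complexity}

The {\em complexity} $\kappa(F)$ of a closed surface $F$ is the sum of $2\,{\rm genus}(F_0)-1$ over the components $F_0$ that are not spheres. Surgery on an essential circle lowers $\kappa$. Surgery on an inessential circle does not change it, and such a circle stays inessential after surgery on circles disjoint from it.

A {\em disk set} $\calD$ in a compact $3$-manifold $M$ is a finite set of disjoint disks. Parallel disks and inessential disks are allowed. We write $\kappa(\calD)$ for the complexity of the surface obtained from $\bdd M$ by surgery on $\calD$. Thus a disk set $\calD$ in $A$ or $B$ contains an essential disk exactly when $\kappa(\calD)<\kappa(T)$.

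\begin{defin}
A {\em weak pair} $\sigma=(\calA,\calB)$ consists of a disk set $\calA$ in $A$ and a disk set $\calB$ in $B$, disjoint from one another, each containing an essential disk. The surface obtained from $T$ by surgery on $\calA\cup\calB$ is denoted $T_\sigma$, and the {\em complexity} of $\sigma$ is $\kappa(T_\sigma)$.
\end{defin}

Weak pairs are taken up to isotopy of $(S^3,T)$. We write $\sigma\subset\sigma'$ if $\sigma'$ is obtained by adding disks to $\sigma$, and $\sigma\cup a$ for the result of adding one disk $a$. Adding disks never raises complexity. A collection of weak pairs, or of disk sets, is {\em connected} if any two members are joined within the collection by a chain of inclusions, in either direction.

\begin{lemma}\label{lemma:surgery}
For each $n$ the following collections are connected:
\begin{enumerate}
\item the disk sets $\calD$ in a given $3$-manifold $M$ with $\kappa(\calD)<n$;
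\item the weak pairs $(\calA,\calB)$ of complexity less than $n$, for a given $\calA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put two such sets $\calD,\calD'$ in general position and induct on the number of curves in which they meet. If there are none, both are contained in $\calD\cup\calD'$. Otherwise let $\delta$ be a disk cut from $\calD'$ by an innermost circle of intersection or, if there are no circles, by an outermost arc. Let $D\in\calD$ be the disk that $\delta$ meets. Surger $D$ along $\delta$, discard the sphere if one results, and push the rest off $D$. This gives either one disk whose boundary is parallel to $\bdd D$, or two disks whose boundaries cobound a pair of pants with $\bdd D$.

Let $\calD_1$ be $\calD$ with these disks in place of $D$. After surgery on $\calD_1$ the circle $\bdd D$ is inessential, so
\[\kappa(\calD_1)=\kappa(\calD_1\cup D)\leq\kappa(\calD).\]
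Hence the chain $\calD\subset\calD_1\cup D\supset\calD_1$ stays in the collection, and $\calD_1$ meets $\calD'$ in fewer curves than $\calD$ does.

(2) Apply the same process to two disk sets $\calB,\calB'$ in $B$. The new boundaries lie near $\bdd\calB\cup\bdd\calB'$, so they miss $\calA$. The displayed inequality shows that an essential disk is always present. The inequality also holds, for the same reason, after further surgery on $\calA$, so the complexity of the pair stays below $n$.
\end{proof}

\section{Finding disks among level curves}\label{sect:level}

In this section $F$ is a closed surface dividing $S^3$ into two manifolds $M_A$ and $M_B$, each with boundary $F$. A {\em compressing disk} is a disk in $M_A$ or $M_B$ whose boundary is essential in $F$. Delete a point of $S^3$ away from $F$ and from the disks under discussion, and let $p\colon\R^3\to\R$ be the height function.

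A {\em level curve} of a function $F\to\R$ is a component of a level set that contains no critical point. Distinct level curves are disjoint. A level curve persists, up to isotopy, when the function is changed slightly.

\begin{lemma}\label{lemma:level}
Let $Z$ be a cell of dimension $d\leq2$, with $d<\kappa(F)$. Let $e_z\colon F\to\R^3$, $z\in Z$, be a continuous family of smooth embeddings isotopic to the inclusion. After an arbitrarily small perturbation of the family, each function $f_z=p\circ e_z$ has a level curve that bounds a compressing disk for $F$.
\end{lemma}

\begin{proof}
Any small change in $f_z$ is achieved by moving $e_z$ vertically, so we may take the family $f_z$ to be smooth and generic \cite{Ce}. As $d\leq2$, each $f_z$ then has these properties:
\begin{itemize}
\item There are finitely many critical points. Each has local form $\pm x^m\pm y^2$ with $2\leq m\leq4$, so the gradient has index at least $-1$ there.
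\item The number of critical points exceeds the number of critical values by at most $d$.
\end{itemize}

Suppose that every level curve of some $f_z$ is inessential. Cut a component of $F$ of genus $k\geq1$ along one regular level between each two successive critical values. One piece $R$ still has genus $k$, and its critical points lie in a single level. By the Poincar\'e--Hopf theorem their indices sum to $\chi(R)$. The piece $R$ has boundary both above and below that level, for otherwise all its critical points would be extrema and $\chi(R)$ would be positive. So $\chi(R)\leq-2k$, and $R$ contains at least $2k$ critical points. Summing over components, critical points outnumber critical values by at least $\kappa(F)>d$, a contradiction.

So some horizontal plane transverse to $e_z(F)$ contains a circle essential in $e_z(F)$. Choose one that is innermost in the plane among such circles. The interior of the disk it bounds meets the surface only in inessential circles, and the usual disk swaps remove these. An ambient isotopy taking $e_z$ to the inclusion now gives a compressing disk for $F$.
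\end{proof}

For a compressing disk $D$, choose an isotopy $\phi_D^t$ of $\R^3$, $0\leq t\leq1$, supported in a thin ball around $D$, that starts at the identity and ends by taking $D$ to a small horizontal disk. Then $\bdd D$ is a level curve of $p\circ\phi_D^1|F$.

For a family as in Lemma \ref{lemma:level}, let $U_A\subset Z$ be the set of $z$ for which some level curve of $f_z$ bounds a compressing disk in $M_A$. Define $U_B$ in the same way. These sets are open, and after the perturbation they cover $Z$.

\begin{prop}\label{prop:compress}
If $\kappa(F)>0$ then $F$ has a compressing disk. Suppose that it has compressing disks $D\subset M_A$ and $E\subset M_B$. Then they can be chosen disjoint if $\kappa(F)\geq2$, and with boundaries crossing once if $\kappa(F)=1$.
\end{prop}

\begin{proof}
The first statement is Lemma \ref{lemma:level} with $d=0$. If $\kappa(F)=1$ then $F$ consists of a torus and some spheres. The torus compresses to both sides, so it is unknotted, and $\bdd D$ and $\bdd E$ are a meridian and a longitude.

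If $\kappa(F)\geq2$, join the families $\phi_D^t|F$ and $\phi_E^t|F$ at $t=0$ to get a family over an arc $Z$, and apply Lemma \ref{lemma:level}. One end of $Z$ lies in $U_A$ and the other in $U_B$, so these sets meet. At a common point there are level curves bounding compressing disks on the two sides. They are disjoint or equal, and if they are equal we push one off the other.
\end{proof}

The next proposition is close to the cycle of weak reductions in \cite{FS1}, and it also follows from \cite{CT}. It is quickly proved by the same method.

\begin{prop}\label{prop:connected}
The collection of all weak pairs is connected.
\end{prop}

\begin{proof}
It suffices to connect two pairs $(a,b)$ and $(a',b')$ of single essential disks. By Lemma \ref{lemma:surgery}(1), with $n=\kappa(T)$, there are essential disks
\[a=D_1,\dots,D_k=a'\ \text{ in }A,\qquad b'=D_{k+1},\dots,D_N=b\ \text{ in }B,\]
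such that $D_i$ is disjoint from $D_{i+1}$ for all $i$ modulo $N$. Choose the isotopies $\phi_i^t=\phi_{D_i}^t$ so that consecutive ones have disjoint supports.

Let the unit square $Q_i$ parametrize the embeddings $\phi_i^s\phi_{i+1}^t|T$. Glue the side $s=0$ of each $Q_i$ to the side $t=0$ of $Q_{i+1}$. The result is a family over a disk $Z$. If $z_i$ is the corner $(1,1)$ of $Q_i$, then $\bdd D_i$ is a level curve all along the arc of $\bdd Z$ from $z_{i-1}$ to $z_i$. Since $\kappa(T)\geq3$, Lemma \ref{lemma:level} applies, and a small perturbation preserves this property of $\bdd Z$ up to isotopy of the curves.

The points $z_N$ and $z_k$ are joined by one arc of $\bdd Z$ in $U_A$ and by the other in $U_B$. As $H_1(Z)=0$, the Mayer--Vietoris map
\[H_0(U_A\cap U_B)\to H_0(U_A)\oplus H_0(U_B)\]
is injective. So $z_N$ and $z_k$ lie in one component of $U_A\cap U_B$.

At each $z\in U_A\cap U_B$ there is a weak pair of two disks whose boundaries are isotopic to level curves of $f_z$. Level curves are disjoint, so any two such pairs are joined by adding and deleting disks. (Parallel boundary circles can be reordered by adding one parallel disk and deleting another.) A pair that serves at $z$ also serves near $z$. Following a path from $z_N$ to $z_k$ therefore connects $(a,b)$ to $(a',b')$.
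\end{proof}

\section{Aligning disks and sliding tubes}\label{sect:haken}

\subsection{Existence and uniqueness in Haken's theorem}

Let $M=H\cup_S C$ be a Heegaard splitting, where $H$ is a handlebody and $C$ is a compression body with $\bdd_-C=\bdd M$. Here $M$ may be reducible and $\bdd M$ may contain spheres. A disk set in $C$ with boundary in $S$ is {\em complete} if it cuts $C$ into a collar of $\bdd M$ and some balls.

A {\em compressing set} is a disk set in $M$ whose boundary circles are all essential in $\bdd M$. It is {\em aligned} if each of its disks crosses $S$ in exactly one circle, and the annuli in which it meets $C$ miss some complete disk set and are vertical in the resulting collar. The circles are essential in $S$, because $\bdd M$ is $\pi_1$-injective in $C$. When $\bdd M$ contains no spheres, the condition on the annuli is automatic \cite[Section 2]{Sc1}. We need the following special cases of two general theorems.

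\begin{thm}[{Scharlemann \cite[Theorem 1.3]{Sc1}}]\label{thm:exist}
Every compressing set is isotopic, rel boundary, to an aligned one.
\end{thm}

Suppose that $\calD$ is aligned and $\frb$ is a bubble for $S$ disjoint from $\calD$. Join $\frb$ to a disk $D\in\calD$ by an arc in $S$ that otherwise misses $\frb\cup\calD$. A {\em bubble pass} replaces $D$ by the disk obtained by tubing $D$ to $\bdd\frb$ along the arc.

\begin{thm}[{Freedman--Scharlemann \cite[Theorem 1.6]{FS2}}]\label{thm:unique}
Two aligned compressing sets that are properly isotopic in $M$ are related by a sequence of isotopies through aligned sets, eyeglass twists of $(M,S)$, and bubble passes.
\end{thm}

Theorem \ref{thm:exist} has a familiar restatement in terms of spines.

\begin{cor}\label{cor:slide}
Let $\gamma$ be a family of disjoint proper arcs in $M$ such that $M-\eta(\gamma)$ is a handlebody, and let $E\subset M$ be a disk with essential boundary. Then $\gamma$ can be moved off $E$ by isotopy and by sliding the ends of arcs over $\bdd M$ and over other arcs.
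\end{cor}

\begin{proof}
The compression body $C=\eta(\bdd M\cup\gamma)$ is one side of a Heegaard splitting. Isotope it so that $E$ is aligned. Then $C$ has a spine $\bdd M\cup\gamma'$ whose arcs $\gamma'$ miss $E$. Any two spines of a compression body are related by slides; see \cite[Section 1]{ST}, and \cite[Proposition 3.4]{Sc1} for the case in which $\bdd M$ contains spheres.
\end{proof}

\subsection{Clearing a compressing disk of tubes}

Let $\sigma=(\calA,\calB)$ be a weak pair. The surface $T_\sigma$ divides $S^3$ into
\[M_A=(A-\eta(\calA))\cup\eta(\calB)\quad\text{and}\quad M_B=(B-\eta(\calB))\cup\eta(\calA).\]
Regard $\eta(\calA)$ as a thin neighborhood of arcs $\alpha\subset M_B$ dual to $\calA$, and $\eta(\calB)$ as one of arcs $\beta\subset M_A$ dual to $\calB$. Then $T$ is recovered by tubing $T_\sigma$ along $\alpha\cup\beta$. A disk in $M_A$ that misses $\beta$ and the ends of $\alpha$ is the same thing as a disk in $A$ disjoint from $\sigma$, and similarly for $M_B$. By general position, the boundary of a compressing disk for $T_\sigma$ will always be taken to miss the ends of the arcs.

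\begin{defin}
The {\em core} of a disk set $\calA$ in $A$ is the union of handlebodies $A-\eta(\calA)$, shrunk slightly into the interior of $A$. Write $\calA\sim\calA'$ if the cores of $\calA$ and $\calA'$ are isotopic in $A$. The same notation is used in $B$.
\end{defin}

\begin{lemma}\label{lemma:clear}
Let $E\subset M_B$ be a compressing disk for $T_\sigma$. There are a weak pair $\sigma'=(\calA',\calB)$ and a diffeomorphism $h$ of $S^3$, taking $T_\sigma$ to $T_{\sigma'}$ and respecting their sides, such that
\begin{enumerate}
\item $\calA'\sim\calA$, and $h(E)$ is a disk in $B$ disjoint from $\sigma'$;
\item if a disk $a\subset A$ disjoint from $\sigma$ is given in advance, then $h(a)$ is a disk in $A$ disjoint from $\sigma'$, and $\calA'\cup h(a)\sim\calA\cup a$.
\end{enumerate}
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
The manifold $M_B-\eta(\alpha)=B-\eta(\calB)$ is a union of handlebodies, so Corollary \ref{cor:slide} applies to the component of $M_B$ containing $E$. Holding $T_\sigma$, $\beta$, $E$ and $a$ still, slide $\alpha$ off $E$. By general position the moving ends avoid the ends of $\beta$, and come to rest away from $\bdd a$. Tubing along $\beta$ and the moving arcs gives an isotopy of $T$.

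Throughout this isotopy $M_A-\eta(\beta)=A-\eta(\calA)$ stays on the $A$ side of the surface. So it extends to an ambient isotopy that fixes $\calB$ and the core of $\calA$, and hence also the core of $\calA\cup a$. Let $h$ be the inverse of the final map, and let $\calA'$ be the image under $h$ of the meridian disks of the tubes around the new arcs $\alpha$.

Cutting $A$ along $\calA'$ gives $h(A-\eta(\calA))$, and cutting further along $h(a)$ gives $h(A-\eta(\calA\cup a))$. So the cores are unchanged. In particular $\kappa(\calA')=\kappa(\calA)$, so $\sigma'$ is a weak pair. Both $E$ and $a$ miss all the arcs in their final position, which gives the remaining assertions.
\end{proof}

\section{Every weak pair has a label}

This section is devoted to the following theorem.

\begin{thm}\label{thm:label}
There is a function $\lambda$ from weak pairs to labels such that
\begin{enumerate}
\item[(a)] $\lambda(\tau\sigma)=\tau\lambda(\sigma)$ for every $\tau\in G(S^3,T)$;
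\item[(b)] $\lambda(\sigma)=\lambda(\sigma')$ whenever $\sigma\subset\sigma'$.
\end{enumerate}
\end{thm}

We construct $\lambda$ by induction on complexity. The construction treats $A$ and $B$ alike, so in checking (b) it is enough to add a single disk in $A$.

\subsection{Complexity zero}

\begin{lemma}\label{lemma:zero}
On weak pairs of complexity $0$ there is a function $\lambda$ satisfying {\rm(a)} and {\rm(b)}, such that $\lambda(\sigma)=\lambda(c)$ for every reducing curve $c$ disjoint from $\sigma$.
\end{lemma}

\begin{proof}
Throughout this proof we discard inessential disks, which does not affect complexity. The boundaries of the remaining disks cut $T$ into planar pieces. Call a boundary circle of a piece an $A$-circle or a $B$-circle, according to the disk it comes from. Since $T$ is connected and both kinds occur, some piece $P$ has circles of both kinds. Call a circle in such a piece {\em dividing} if it separates the $A$-circles of the piece from its $B$-circles.

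A dividing circle $c$ bounds a disk in $A$, obtained by capping off one half of $P$, and likewise a disk in $B$. It is essential in $T$, since a disk in $T$ bounded by $c$ would contain an essential circle of $\bdd P$. So $c$ is a reducing curve.

\medskip

{\em Claim:} All dividing circles for $\sigma$ have the same label.

For circles in different pieces this is Lemma \ref{lemma:curve}. Two dividing circles $c,c'$ in the same piece $P$ partition $\bdd P$ in the same way, so some element of the mapping class group $\Mod(P)$, taken rel boundary, carries $c$ to $c'$. Each arc in $P$ from an $A$-circle to a $B$-circle determines an eyeglass twist, whose restriction to $T$ is supported in $P$. These twists generate a normal subgroup $N$ of $\Mod(P)$.

The group $\Mod(P)$ is generated by twists about the circles of $\bdd P$ and by the standard pure braid generators, each a twist about a curve enclosing two circles of $\bdd P$ \cite[Chapter 9]{FM}. Choose the standard picture so that the $A$-circles come first and $c$ surrounds them. Then a generator involving two circles of the same kind fixes $c$, as do the boundary twists. A generator involving circles of different kinds lies in $N$, up to boundary twists. Thus $\Mod(P)=N\cdot{\rm Stab}(c)$, and a product of eyeglass twists takes $c$ to $c'$. Since $\calE$ acts trivially on labels, the Claim follows.

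\medskip

Let $\lambda(\sigma)$ be this common label. Property (a) is immediate. For (b), let $c'$ be a dividing circle for $\sigma\cup a$, where $a\subset A$, and let $P$ be the piece for $\sigma$ that contains it. On one side of $c'$ in $P$ there are only $B$-circles. If $P$ has any $A$-circles, band a copy of $c'$ to the remaining $B$-circles of $P$, obtaining a dividing circle for $\sigma$ disjoint from $c'$. If it has none, every dividing circle for $\sigma$ lies in another piece and so misses $c'$. In both cases Lemma \ref{lemma:curve} gives $\lambda(\sigma)=\lambda(\sigma\cup a)$.

Finally, let $c$ be a reducing curve disjoint from $\sigma$. Add to $\sigma$ a disk in $A$ and a disk in $B$, bounded by the two ends of a thin annulus around $c$. Then $c$ is a dividing circle for the larger pair, so $\lambda(\sigma)=\lambda(c)$ by (b).
\end{proof}

\subsection{The inductive step}

Fix $n\geq1$, and call a weak pair {\em low} if its complexity is less than $n$. Assume that $\lambda$ has been defined on low pairs and satisfies (a) and (b) there. Let $\sigma=(\calA,\calB)$ have complexity $n$, and let $M_A$ and $M_B$ be the two sides of $T_\sigma$.

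\begin{lemma}\label{lemma:same}
All low pairs $(\calA',\calB')$ with $\calB'\sim\calB$ have the same label.
\end{lemma}

\begin{proof}
Remove from $S^3$ the interiors of those components of the core of $\calB$ that are not balls, and call the result $X$. Then $C=X\cap B$ is a compression body, $X=A\cup_T C$ is a Heegaard splitting, and $\bdd X$ contains no spheres. Also
\[n\leq\kappa(\bdd X)=\kappa(\calB)<\kappa(T).\]
Call a compressing set $\calD$ in $X$ {\em low} if $\kappa(\calD)<n$. By the first inequality a low set is nonempty. By the second, each complete disk set for $C$ contains a disk that is essential in $B$.

Suppose $\calD$ is low and aligned. Choose a complete disk set $\Delta$ for $C$ as in the definition of alignment. Then $(\calD\cap A,\Delta)$ is a weak pair. Surgery on $\Delta$ turns $T$ into a copy of $\bdd X$ and some spheres, and the circles $\calD\cap T$ correspond to $\bdd\calD$. So this pair has complexity $\kappa(\calD)$, and we can set
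\[\mu(\calD)=\lambda(\calD\cap A,\Delta).\]
By (b) and Lemma \ref{lemma:surgery}(2), this depends only on the isotopy class of $\calD\cap A$. By (b), it does not change when $\calD$ is enlarged to another aligned set.

\medskip

{\em Claim:} The function $\mu$ is constant.

First consider the three operations of Theorem \ref{thm:unique}. An isotopy through aligned sets changes $\calD\cap A$ only by isotopy. An eyeglass twist of $(X,T)$ is also an eyeglass twist of $(S^3,T)$, so it preserves $\mu$ by (a). If a bubble pass replaces $D\in\calD$ by $D'$, push $D'$ off $D$ toward the bubble. Each disk of $\calD\cup D'$ then meets $T$ in one circle, so this is an aligned set. It contains both the old set and the new one, so again $\mu$ is preserved.

By Theorems \ref{thm:exist} and \ref{thm:unique}, we may therefore regard $\mu$ as a function on all low compressing sets, depending only on the proper isotopy class. It takes equal values on two such sets when one contains the other, as we see by aligning the larger. By Lemma \ref{lemma:surgery}(1), any two low compressing sets are joined by a chain of inclusions of disk sets with $\kappa<n$. Deleting the disks with inessential boundary from every term turns this into a chain of low compressing sets. The Claim follows.

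\medskip

Now let $(\calA',\calB')$ be low, with $\calB'\sim\calB$. After an isotopy, $\calB'$ is a complete disk set for $C$. Discard the disks of $\calA'$ whose boundaries become inessential when $T$ is surgered on $\calB'$; this does not change the complexity of the pair. Extend the other disks of $\calA'$ vertically across the collar of $\bdd X$ cut off by $\calB'$. The result is a low aligned set $\calD$, and
\[\lambda(\calA',\calB')=\lambda(\calD\cap A,\calB')=\mu(\calD).\]
By the Claim this does not depend on $(\calA',\calB')$.
\end{proof}

When pairs as in Lemma \ref{lemma:same} exist, write $\lambda[\calB]$ for their label. Define $\lambda[\calA]$ symmetrically. If $T_\sigma$ has a compressing disk $E\subset M_B$, then Lemma \ref{lemma:clear} provides a low pair $(\calA',\calB\cup h(E))$ with $\calA'\sim\calA$, so $\lambda[\calA]$ is defined. Likewise $\lambda[\calB]$ is defined if $T_\sigma$ compresses in $M_A$.

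\begin{lemma}\label{lemma:opposite}
If $T_\sigma$ compresses in both $M_A$ and $M_B$, then $\lambda[\calA]=\lambda[\calB]$.
\end{lemma}

\begin{proof}
Choose $D\subset M_A$ and $E\subset M_B$ as in Proposition \ref{prop:compress}. Apply Lemma \ref{lemma:clear} to $D$. Then apply it to the image of $E$, taking the image of $D$ as the disk given in advance. We obtain a weak pair $\sigma'=(\calA',\calB')$ of complexity $n$, with $\calA'\sim\calA$ and $\calB'\sim\calB$. The disks $D$ and $E$ have become disks $a\subset A$ and $b\subset B$ that are disjoint from $\sigma'$ and compress $T_{\sigma'}$. So $\sigma'\cup a$ and $\sigma'\cup b$ are low, and
\[\lambda[\calB]=\lambda(\sigma'\cup a),\qquad\lambda[\calA]=\lambda(\sigma'\cup b).\]

If $n\geq2$ then $a$ and $b$ are disjoint, and both labels equal $\lambda(\sigma'\cup a\cup b)$.

If $n=1$ then $a$ and $b$ meet once, so a thin neighborhood of their union is a bubble. Since $g\geq2$, its boundary meets $T$ in a reducing curve $c$. This curve misses $\sigma'$, $a$ and $b$, so by Lemma \ref{lemma:zero} both labels equal $\lambda(c)$.
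\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:label}]
Lemma \ref{lemma:zero} begins the induction. For $\sigma$ of complexity $n\geq1$ put
\[\lambda(\sigma)=\begin{cases}\lambda[\calB]&\text{if $T_\sigma$ compresses in $M_A$,}\\ \lambda[\calA]&\text{if $T_\sigma$ compresses in $M_B$.}\end{cases}\]
At least one line applies, by Proposition \ref{prop:compress}, and they agree when both apply, by Lemma \ref{lemma:opposite}. The definition involves no choices, so (a) follows from (a) for low pairs. It remains to show that $\lambda(\sigma)=\lambda(\sigma\cup a)$ for a disk $a\subset A$ disjoint from $\sigma$.

\medskip

{\em Case 1:} $\bdd a$ is essential in $T_\sigma$.

Then $a$ compresses $T_\sigma$ in $M_A$, and $\sigma\cup a$ is a low pair with second entry $\calB$. Both labels equal $\lambda[\calB]$.

\medskip

In the other two cases $\bdd a$ bounds a disk in $T_\sigma$, so $\sigma\cup a$ also has complexity $n$. Isotope the boundary of a compressing disk for $T_\sigma$ off that disk, and remove any circles of intersection with $a$ by disk swaps. We get a disk, disjoint from $a$, that compresses both $T_\sigma$ and $T_{\sigma\cup a}$.

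\medskip

{\em Case 2:} This disk lies in $M_A$.

Then both labels equal $\lambda[\calB]$ by definition.

\medskip

{\em Case 3:} This disk lies in $M_B$.

Call it $E$. Now $\lambda(\sigma)=\lambda[\calA]$ and $\lambda(\sigma\cup a)=\lambda[\calA\cup a]$. Applying Lemma \ref{lemma:clear} to $\sigma$, $E$ and $a$ gives low pairs
\[(\calA',\ \calB\cup h(E))\ \subset\ (\calA'\cup h(a),\ \calB\cup h(E)).\]
The first has label $\lambda[\calA]$ and the second has label $\lambda[\calA\cup a]$. These are equal by (b) for low pairs.
\end{proof}

\section{The four moves generate}\label{sect:end}

\begin{lemma}\label{lemma:stab}
Let $g\geq1$, and suppose that the eyeglass group is the whole Goeritz group in genus $g-1$. Then every $\tau\in G(S^3,T)$ that preserves a bubble $\frb$ lies in $\calE$.
\end{lemma}

\begin{proof}
We may take $\tau$ to be the identity on $\bdd\frb$. It preserves the solid tori $A\cap\frb$ and $B\cap\frb$, hence their meridians, so it acts by $\pm1$ on the homology of the punctured torus $T\cap\frb$. Such a mapping class is a power of the flip. So we may suppose that $\tau$ is the identity on $\frb$.

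Then $\tau$ also preserves $T'=T/\frb$, and by hypothesis it equals a product of moves in $G(S^3,T')$. The support of each move misses some point of $T'$, so it can be isotoped off $\frb$. The move is then one of the same kind for $T$. After dividing by these moves, we may suppose that $\tau|T'$ is isotopic to the identity. It fixes the disk $T'\cap\frb$. By the Birman exact sequence \cite[Chapter 4]{FM} it is, relative to this disk, a product of pushes of the disk around loops and twists about its boundary. On $T$ these are bubble moves and squares of flips.
\end{proof}

\begin{cor}[Scharlemann \cite{Sc2}]\label{cor:main}
For every Heegaard splitting $S^3=A\cup_TB$, the eyeglass group $\calE$ is all of $G(S^3,T)$.
\end{cor}

\begin{proof}
Induct on $g$. The Goeritz group is trivial when $g=0$. When $g=1$ there is only one bubble up to isotopy, and Lemma \ref{lemma:stab} applies.

Let $g\geq2$, so that weak pairs exist. By Proposition \ref{prop:connected} and Theorem \ref{thm:label}(b), they all have the same label. By Theorem \ref{thm:label}(a), every $\tau\in G(S^3,T)$ fixes that label. So if $\frb$ is a bubble representing it, then $\tau(\frb)$ is isotopic to $\epsilon(\frb)$ for some $\epsilon\in\calE$. Lemma \ref{lemma:stab} gives $\epsilon^{-1}\tau\in\calE$, and hence $\tau\in\calE$.
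\end{proof}

\end{document}
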